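\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\RR}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cF}{\mathcal F}
\newcommand{\wass}{{\sf W}}
\newcommand{\rmd}{{\rm d}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{A Short Proof of the Wasserstein Bounds\\
for Parallelized Randomized Midpoint Sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Yu and Dalalyan bounded the Wasserstein error of the parallelized
randomized midpoint method, for the vanilla and the kinetic Langevin
diffusions, when the target is smooth and strongly log-concave. We prove
both of their theorems by one short argument. The part of the local error
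that depends on the current iterate is absorbed by the energy that the
synchronous coupling dissipates during the same step. No moment of the
iterates has to be tracked along the trajectory. The assumptions are
unchanged, no constant is larger, and the dependence on the number of
processors is better.
\end{abstract}

\section{Introduction}

The randomized midpoint method of Shen and Lee~\cite{SL} discretizes a
Langevin diffusion by evaluating the drift at random times. In its
parallel form, a step of length $h$ is cut into $R$ cells and one time is
drawn in each cell. The positions at these times are then approximated by
Picard iterations, so that a step costs $Q$ rounds of $R$ simultaneous
gradient queries. The sequential method was further studied in
\cite{HBE,YKD}, and parallel schemes on a deterministic grid in \cite{ACV}.

Building on \cite{YKD}, Yu and Dalalyan~\cite{YD} obtained explicit bounds,
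uniform in time, for the vanilla (pRLMC) and the kinetic (pRKLMC) parallel
algorithms. Their proofs express the error of a step through the gradient
and the velocity at the current iterate. Discounted sums of these
quantities must then be controlled, which requires a second analysis of
the discrete chain. This leads to the following question.

\medskip
\textit{Can the same bounds be proved, for the same step sizes, without
studying the moments of the discrete chain?}
\medskip

We show that they can. Run two exact diffusions over one step with the same
noise, one stationary and the other started at the current iterate. Their
mean squared distance decreases by some amount $d^2$, which we call the
dissipation. Both their gradients and their velocities differ by at most a
multiple of $d$, in mean square over the step. The local error is therefore
at most its stationary bound plus a small multiple of $d$, and the decrease
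$d^2$ pays for the second term. This gives the following results.

\begin{itemize}
\item \textbf{Vanilla Langevin diffusion.}
Theorem~\ref{thm:1} implies Theorem~1 of \cite{YD}, with its constants. It
replaces a term of order $R^{-1/2}$ by one of order $R^{-1}$.
\item \textbf{Kinetic Langevin diffusion.}
Theorem~\ref{thm:2} implies Theorem~2 of \cite{YD}, with its constants. It
replaces a term of order $R^{-1}$ by one of order $R^{-3/2}$.
\end{itemize}

The two proofs use the same three elementary lemmas. From the theory of
Langevin diffusions we take only the invariant laws and, in the vanilla
case, reversibility.

\medskip\noindent
\textbf{Notation.} We write $|\cdot|$ for the Euclidean norm and
$\|X\|=(\E|X|^2)^{1/2}$ for a random vector $X$. The distance
$\wass_2(\nu,\nu')$ is the minimum of $\|X-X'\|$ over all couplings of
$X\sim\nu$ and $X'\sim\nu'$. For $h>0$ and an integer $R\ge1$, we put
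$\delta=h/R$ and $I_r=((r-1)\delta,r\delta]$, $r=1,\dots,R$. A dot denotes
a derivative in time.

\section{Randomized midpoints in parallel: the vanilla Langevin diffusion}

The target is the probability density $\pi\propto e^{-f}$ on $\RR^p$.

\begin{assumption}\label{asm}
The potential $f$ is twice differentiable, and all the eigenvalues of
$\nabla^2f$ lie in $[m,M]$ at every point, where $0<m\le M<\infty$.
\end{assumption}

Let $\kappa=M/m$ and let $\theta^*$ be the minimizer of $f$. Given a
standard Brownian motion $W$, the Langevin diffusion solves
\begin{equation}\label{eq:LD}
\rmd L_t=-\nabla f(L_t)\,\rmd t+\sqrt2\,\rmd W_t .
\end{equation}
If $L_0\sim\pi$ is independent of $W$, this process is stationary and
reversible; in particular, $(L_0,L_t)$ and $(L_t,L_0)$ have the same law
\cite[Chapter~4]{Pav}.

The pRLMC algorithm has a step size $h>0$ and integer parameters
$Q,R\ge1$. It starts from $\vartheta_0$, independent of $W$. At step
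$k=0,1,\dots$, draw $\tau_r$ uniformly in $I_r$ for $r=1,\dots,R$,
independently of each other, of $W$ and of the past. Put
$\bar W_t=W_{kh+t}-W_{kh}$, and let
\begin{equation}\label{eq:data1}
a(t)=1,\qquad \xi_t=\vartheta_k+\sqrt2\,\bar W_t .
\end{equation}
Starting from $\vartheta^{(0,r)}=\vartheta_k$, compute for
$q=1,\dots,Q-1$, in parallel over $r$,
\begin{equation}\label{eq:picard}
\vartheta^{(q,r)}=\xi_{\tau_r}-\sum_{j=1}^r
\bigg(\int_{I_j\cap[0,\tau_r]}a(\tau_r-s)\,\rmd s\bigg)
\nabla f\big(\vartheta^{(q-1,j)}\big).
\end{equation}
The next iterate is
\[
\vartheta_{k+1}=\xi_h-\delta\sum_{r=1}^R
\nabla f\big(\vartheta^{(Q-1,r)}\big).
\]
This is Algorithm~1 of \cite{YD}, where $\tau_r$ is written $hU_{kr}$. The
kernel $a$ is included so that \eqref{eq:picard} also covers the kinetic
algorithm.

\begin{theorem}\label{thm:1}
Let Assumption~\ref{asm} hold, put $\bar h=Mh$, and suppose that
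\begin{equation}\label{eq:cond1}
\bar h^Q+\bar h/R+\big(\bar h^{Q-1}+\bar h/R^{3/2}\big)\sqrt{\kappa\bar h}
\le0.1 .
\end{equation}
Then the law $\nu_n$ of the $n$-th iterate of pRLMC satisfies, for all
$n\ge1$,
\[
\wass_2(\nu_n,\pi)\le e^{-3mnh/4}\,\wass_2(\nu_0,\pi)
+\bigg(1.1\,\frac{\bar h}{R}
+2.1\Big(\bar h^{Q-1}+\frac{\bar h}{R}\Big)\sqrt{\kappa\bar h}\bigg)
\sqrt{\frac pm}.
\]
\end{theorem}

Theorem~1 of \cite{YD} has the same hypotheses. Its conclusion is obtained
by increasing $e^{-3mnh/4}$ to $1.03\,e^{-mnh/2}$ and $1.1\,\bar h/R$ to
$2.1(\bar h^Q+\bar h/\sqrt R)$. The proof of Theorem~\ref{thm:1} is in
Appendix~\ref{app:A}.

\section{Randomized midpoints in parallel: the kinetic Langevin diffusion}

For a friction parameter $\gamma>0$, the kinetic Langevin diffusion solves
\begin{equation}\label{eq:KLD}
\rmd L_t=V_t\,\rmd t,\qquad
\rmd V_t=-\gamma\big(V_t+\nabla f(L_t)\big)\rmd t+\sqrt2\,\gamma\,\rmd W_t .
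\end{equation}
It leaves the law $\pi\otimes\mathcal N_p(0,\gamma\mathbf I_p)$ invariant
\cite[Chapter~6]{Pav}.

A step of pRKLMC from $(\vartheta_k,v_k)$ runs the iterations
\eqref{eq:picard}, with \eqref{eq:data1} replaced by
\begin{equation}\label{eq:data2}
a(t)=1-e^{-\gamma t},\qquad
\xi_t=\vartheta_k+\frac{a(t)}{\gamma}\,v_k
+\sqrt2\int_0^ta(t-s)\,\rmd\bar W_s .
\end{equation}
It then sets
\begin{align*}
\vartheta_{k+1}&=\xi_h-\delta\sum_{r=1}^Ra(h-\tau_r)
\nabla f\big(\vartheta^{(Q-1,r)}\big),\\
v_{k+1}&=e^{-\gamma h}v_k-\gamma\delta\sum_{r=1}^Re^{-\gamma(h-\tau_r)}
\nabla f\big(\vartheta^{(Q-1,r)}\big)
+\sqrt2\,\gamma\int_0^he^{-\gamma(h-s)}\,\rmd\bar W_s .
\end{align*}
This is the parallel method of \cite{SL}, as stated in Algorithm~2 of
\cite{YD}.

\begin{theorem}\label{thm:2}
Let Assumption~\ref{asm} hold, put $\bar h=\gamma h$, and suppose that
\begin{equation}\label{eq:cond2}
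\gamma\ge5M,\qquad
\beta:=\sqrt\kappa\,\Big(\frac{\bar h^6}{R^3}+\bar h^{4Q-2}\Big)^{1/2}
\le10^{-3}.
\end{equation}
Let $v_0\sim\mathcal N_p(0,\gamma\mathbf I_p)$ be independent of
$\vartheta_0$. Then the law $\nu_n$ of the iterate $\vartheta_n$ of pRKLMC
satisfies, for all $n\ge1$,
\begin{equation}\label{eq:main2a}
\wass_2(\nu_n,\pi)\le\sqrt2\,e^{-(1-4\beta)mnh}\,\wass_2(\nu_0,\pi)
+\big(0.81(\bar h/R)^{3/2}+1.35\beta\big)\sqrt{\frac pm},
\end{equation}
and consequently
\begin{align}
\wass_2(\nu_n,\pi)&\le1.5\,e^{-mnh}\,\wass_2(\nu_0,\pi)
+0.003\Big(\frac{e^{-mnh}}{m}\,\E[f(\vartheta_0)-f(\theta^*)]\Big)^{1/2}
\notag\\
&\qquad+\big(0.81(\bar h/R)^{3/2}+2.85\beta\big)\sqrt{\frac pm}.
\label{eq:main2b}
\end{align}
\end{theorem}

Theorem~2 of \cite{YD} has the same hypotheses. Its conclusion is obtained
from \eqref{eq:main2b} by increasing the constants $1.5$, $0.003$ and
$2.85$ to $3.04$, $1.1$ and $4.33$, and the term $0.81(\bar h/R)^{3/2}$ to
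$80.11(\bar h^3/R^2+\bar h^{2Q-1})^{1/2}$. The proof of
Theorem~\ref{thm:2} is in Appendix~\ref{app:B}.

The closest earlier arguments are those of \cite{SL,YKD,YD}. We take from
them the synchronous coupling, the diffusion restarted at the current
iterate, and the contraction of the Picard iterations. The coordinates in
which the kinetic diffusion contracts come from \cite{DR,YKD}.
Lemma~\ref{lem:quad} is the classical variance computation for stratified
quadrature \cite{Haber,KW}, which \cite{YD} uses for the inner iterations.
The scalar recursion at the end of the proof of Lemma~\ref{lem:abs} is of
the type solved in \cite{DK}. Retaining a dissipative term to absorb errors
is also a familiar device: co-coercivity of $\nabla f$ plays this role in
convex optimization and, for the Euler scheme, in \cite{DM}.

Our proof differs from that of \cite{YD} in three ways.
\begin{itemize}
\item[\textbf{a)}] We bound the local error by the dissipation of the
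coupling. This removes the descent inequality for $f(\vartheta_k)$, the
coupled recursions for $\E|v_k|^2$, $\E[v_k^\top\nabla f(\vartheta_k)]$
and $\E f(\vartheta_k)$, and all the discounted sums (Lemmas~3, 5, 7, 9
and Proposition~1 of \cite{YD}). In the kinetic case, their place is taken
by the single inequality \eqref{eq:diss2}, which also proves the
contraction.
\item[\textbf{b)}] We split the local error into a quadrature error along
the exact path and a Picard error, instead of a mean and a fluctuation.
The quadrature error is a sum of $R$ orthogonal terms, which explains the
better powers of $R$. The Picard error is estimated only once.
\item[\textbf{c)}] The two diffusions share all the lemmas. We also do not
need the conditions $\bar h\le0.1$, $R\ge2$, $Q\ge2$ and $\kappa\ge10$,
which appear at intermediate steps in \cite{YD}.
\end{itemize}

\section{Discussion}

\subsection{Consequences for the number of parallel units}

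\begin{corollary}
Let $\varepsilon\in(0,1/2]$, $\vartheta_0=\theta^*$, $\bar h=0.1$ and
$Q=2+\lceil\log_{10}R\rceil$. Then
$\wass_2(\nu_n,\pi)\le\varepsilon\sqrt{p/m}$ in each of the following cases:
\begin{align*}
&\text{pRLMC:}&R&=\lceil\sqrt\kappa/\varepsilon\rceil,
&n&\ge14\,\kappa\log(2/\varepsilon);\\
&\text{pRKLMC with $\gamma=5M$:}
&R&=\lceil(\sqrt\kappa/\varepsilon)^{2/3}\rceil,
&n&\ge51\,\kappa\log(2/\varepsilon).
\end{align*}
\end{corollary}

Indeed, $\bar h^{Q-2}\le1/R$, and $\wass_2(\nu_0,\pi)\le\sqrt{p/m}$ by
\eqref{eq:ibp} below. In the first case, the left side of \eqref{eq:cond1}
is at most $0.18\varepsilon$, and the two terms of Theorem~\ref{thm:1} are
at most $0.5\varepsilon$ and $0.25\varepsilon$ in units of $\sqrt{p/m}$. In
the second case, $\beta\le\sqrt2\cdot10^{-3}\varepsilon$, and the two terms
of \eqref{eq:main2a} are at most $0.71\varepsilon$ and $0.03\varepsilon$.
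The corresponding values of $R$ in \cite{YD} are of order
$\varepsilon^{-2}+\sqrt\kappa/\varepsilon$ and
$\varepsilon^{-1}+(\sqrt\kappa/\varepsilon)^{2/3}$. The first summand is
thus unnecessary in both.

\subsection{Dissipation versus other proof techniques}

The most direct way to avoid moment bounds is the inequality
$\|\nabla f(\vartheta_k)\|\le M\wass_2(\nu_k,\pi)+\sqrt{Mp}$. For pRLMC it
produces a local error of order $\bar h^{Q+1}\wass_2(\nu_k,\pi)$, which the
contraction absorbs only if $\kappa\bar h^Q\lesssim1$. For $Q=2$ and $R=1$
this means $Mh\lesssim\kappa^{-1/2}$, whereas \eqref{eq:cond1} allows $Mh$
of order $\kappa^{-1/3}$. One may instead prove that the scheme itself
contracts. Xiong and Rao~\cite{XR} do so for the sequential vanilla scheme,
and obtain a rate of order $mh$ under the similar restriction
$Mh\le1/(8\sqrt\kappa)$. The dissipation gains a factor $\sqrt\kappa$ over
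the direct inequality, because a large difference of gradients forces a
large decrease of the distance.

The local error framework of \cite{AC,ACZ} yields Kullback--Leibler bounds
for sequential randomized midpoint schemes. Finer couplings give better
rates for Poisson and deterministic midpoint schemes \cite{SN,CCLZ}. Our
argument uses only the synchronous coupling, and we do not claim that the
resulting rates are optimal.

\appendix

\section{Proof of the error bound for parallelized RLMC}\label{app:A}

\textbf{Proof overview.} We first decompose the error of one step and state
three lemmas, in a form valid for both algorithms. Lemmas~\ref{lem:quad}
and~\ref{lem:picard} bound the local error by the increments of an exact
path. Lemma~\ref{lem:abs} turns local bounds that involve the dissipation
into a global bound. Each theorem is then proved by estimating these
increments.

\subsection{The error of one step}\label{sec:step}

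We may assume that $\wass_2(\nu_0,\pi)<\infty$. Since $\nabla f$ is
Lipschitz, all the random vectors below are then square integrable. Couple
$\vartheta_0$ optimally with $L_0\sim\pi$. In the kinetic case, take
$V_0=v_0$ independent of this pair. Run the diffusion \eqref{eq:LD} or
\eqref{eq:KLD} with the Brownian motion of the algorithm, taken independent
of these initial values. The diffusion is then stationary. Define the
states of the algorithm and of the diffusion, and linear maps $K_t$ on
$\RR^p$, by
\[
\begin{array}{llll}
\text{vanilla:}& z_k=\vartheta_k,& Z_t=L_t,& K_tu=u;\\[3pt]
\text{kinetic:}& z_k=\big(\vartheta_k+\frac{v_k}{\gamma},
\frac{v_k}{\gamma}\big),& Z_t=\big(L_t+\frac{V_t}{\gamma},
\frac{V_t}{\gamma}\big),& K_tu=\big(u,e^{-\gamma(h-t)}u\big).
\end{array}
\]

Fix a step $k$. Let $(Z'_t)_{0\le t\le h}$ be the exact diffusion started
at $z_k$ and driven by $\bar W$. Write $L'_t$ for its position, $V'_t$ for
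its velocity in the kinetic case, and $g_t=\nabla f(L'_t)$. Set
\[
\Delta_t=Z'_t-Z_{kh+t},\qquad x_k=\|z_k-Z_{kh}\|=\|\Delta_0\|,\qquad
d^2=\|\Delta_0\|^2-\|\Delta_h\|^2 .
\]
We will see that the last difference is nonnegative, and we take $d\ge0$.
In both cases $x_0=\wass_2(\nu_0,\pi)$. Averaging the Hessian along a
segment gives a symmetric matrix $H_t$, with spectrum in $[m,M]$, such that
\begin{equation}\label{eq:H}
g_t-\nabla f(L_{kh+t})=H_t(L'_t-L_{kh+t}).
\end{equation}

By variation of constants, with $a$ and $\xi$ as in \eqref{eq:data1} or
\eqref{eq:data2},
\begin{equation}\label{eq:volterra}
L'_t=\xi_t-\int_0^ta(t-s)g_s\,\rmd s,\qquad
Z'_h=\zeta-\int_0^hK_sg_s\,\rmd s ,
\end{equation}
where $\zeta$ is the state that would be reached at time $h$ if $\nabla f$
were zero. Both algorithms read
$z_{k+1}=\zeta-\delta\sum_rK_{\tau_r}\nabla f(\vartheta^{(Q-1,r)})$, with
the same $\zeta$. Hence $z_{k+1}-Z_{(k+1)h}=\Delta_h+N+P$, where
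\[
N=\int_0^hK_sg_s\,\rmd s-\delta\sum_{r=1}^RK_{\tau_r}g_{\tau_r},\qquad
P=\delta\sum_{r=1}^RK_{\tau_r}
\big(g_{\tau_r}-\nabla f(\vartheta^{(Q-1,r)})\big)
\]
are the quadrature error and the Picard error. Let $\cF$ be generated by
the initial values, the whole path of $W$, and the random times of the
earlier steps. The processes $Z'$ and $\Delta$ are $\cF$-measurable, and
$\tau_1,\dots,\tau_R$ are independent of $\cF$. Thus $\E[N\mid\cF]=0$, so
$N$ is orthogonal to $\Delta_h$ and
\begin{equation}\label{eq:step}
x_{k+1}\le\big(\|\Delta_h\|^2+\|N\|^2\big)^{1/2}+\|P\| .
\end{equation}

For a process $\phi$ on $[0,h]$, put
$\|\phi\|_h^2=\int_0^h\|\phi_t\|^2\rmd t$. We measure the increments of
$\phi$ within the cells and over the whole step by the two seminorms
\[
[\phi]^2=\sum_{r=1}^R\iint_{s,t\in I_r,\ s<t}\|\phi_t-\phi_s\|^2\,
\rmd s\,\rmd t,\qquad
\langle\phi\rangle^2=\frac1h\int_0^h\|\phi_t-\phi_0\|^2\,\rmd t .
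\]
If $\phi$ is absolutely continuous, then
$\|\phi_t-\phi_s\|^2\le(t-s)\int_s^t\|\dot\phi_u\|^2\rmd u$. The integral
of $t-s$ over the pairs $s<t$ of one cell is $\delta^3/6$. Therefore
\begin{equation}\label{eq:ac}
[\phi]\le\sqrt{\delta^3/6}\;\|\dot\phi\|_h,\qquad
\langle\phi\rangle\le\sqrt{h/2}\;\|\dot\phi\|_h .
\end{equation}
Finally, write $\tau(s)=\tau_r$ for $s\in I_r$. The next three lemmas are
proved in Section~\ref{sec:lemmas}.

\begin{lemma}[Quadrature error]\label{lem:quad}
Let $\phi$ be a continuous $\cF$-measurable process with
$\|\phi\|_h<\infty$, and let $G_t=\int_0^t(\phi_{\tau(s)}-\phi_s)\,\rmd s$.
Then, for all $r\le R$ and $t\in[0,h]$,
\[
\|G_h\|=[\phi],\qquad\|G_{\tau_r}\|\le[\phi],\qquad
\|G_t\|\le\sqrt2\,[\phi].
\]
In particular, $\|N\|=[Kg]$.
\end{lemma}

\begin{lemma}[Picard error]\label{lem:picard}
Suppose that $Mh\le1$, $M\delta\le0.1$, and $0\le a\le\bar a\le1$ on
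$[0,h]$ for a constant $\bar a$. Put
$\omega=\max_r\big\|\int_0^{\tau_r}a(\tau_r-s)(g_{\tau(s)}-g_s)\,
\rmd s\big\|$. Then
\[
M\delta\sum_{r=1}^R\big\|\vartheta^{(Q-1,r)}-L'_{\tau_r}\big\|
\le Mh\big((\bar aMh)^{Q-1}\langle L'\rangle+1.9\,\omega\big).
\]
The left side bounds $\|P\|$ in the vanilla case and $\|P\|/\sqrt2$ in the
kinetic case.
\end{lemma}

\begin{lemma}[Absorption by the dissipation]\label{lem:abs}
Let $mh\le1$, and let $s_0,s_1,b_0,b_1\ge0$ satisfy
$b_1+2s_1^2\le\alpha\le1/16$. Suppose that, at every step,
\[
\|\Delta_h\|\le e^{-mh}x_k,\qquad
\|N\|\le s_0\sqrt{hp}+s_1d,\qquad
\|P\|\le\sqrt{mh}\,\big(b_0\sqrt{hp}+b_1d\big).
\]
Then $x_n\le e^{-(1-4\alpha)mnh}x_0+1.9(s_0+b_0)\sqrt{p/m}$ for all $n$.
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:1}}

Condition \eqref{eq:cond1} gives $Mh=\bar h\le1$ and
$M\delta=\bar h/R\le0.1$. By \eqref{eq:H}, we have
$\dot\Delta_t=-H_t\Delta_t$. Since $H_t^2\preccurlyeq MH_t$,
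\[
-\frac{\rmd}{\rmd t}|\Delta_t|^2=2\Delta_t^\top H_t\Delta_t
\ge\max\Big\{2m|\Delta_t|^2,\ \frac2M|\dot\Delta_t|^2\Big\}.
\]
It follows that $\|\Delta_h\|\le e^{-mh}x_k$ and
$\|\dot\Delta\|_h\le\sqrt{M/2}\;d$.

For the stationary path, reversibility and the convexity of $f$ give
\[
2\,\E\big[(L_t-L_0)^\top\nabla f(L_t)\big]
=\E\big[(L_t-L_0)^\top(\nabla f(L_t)-\nabla f(L_0))\big]\ge0 .
\]
By It\^o's formula, the derivative of $\|L_t-L_0\|^2$ is $2p$ minus this
quantity. Hence, by stationarity, $\|L_t-L_s\|^2\le2p|t-s|$. This yields
$[L_{kh+\cdot}]\le\delta\sqrt{hp/3}$ and
$\langle L_{kh+\cdot}\rangle\le\sqrt{hp}$. Writing
$L'=L_{kh+\cdot}+\Delta$ and applying \eqref{eq:ac} to $\Delta$, we obtain
\[
[g]\le M[L']\le\frac{\bar h}{\sqrt3\,R}
\Big(\sqrt{hp}+\frac d2\sqrt{\bar h/R}\Big),\qquad
\langle L'\rangle\le\sqrt{hp}+\frac d2\sqrt{\bar h}.
\]

Lemma~\ref{lem:quad} gives $\|N\|=[g]$ and $\omega\le[g]$.
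Lemma~\ref{lem:picard}, with $\bar a=1$, then gives
$\|P\|\le\bar h(\bar h^{Q-1}\langle L'\rangle+1.9[g])$. Since
$\bar h=\sqrt{mh}\sqrt{\kappa\bar h}$ and $1.9/\sqrt3\le1.1$, the local
bounds required in Lemma~\ref{lem:abs} hold with
\begin{align*}
s_0&=\frac{\bar h}{\sqrt3\,R},&
b_0&=\Big(\bar h^{Q-1}+1.1\frac{\bar h}{R}\Big)\sqrt{\kappa\bar h},\\
s_1&=\frac{(\bar h/R)^{3/2}}{\sqrt{12}},&
b_1&=\frac12\Big(\bar h^{Q-1}+1.1\frac{\bar h}{R^{3/2}}\Big)
\sqrt{\kappa\bar h}.
\end{align*}
By \eqref{eq:cond1}, $b_1\le0.055$ and $2s_1^2\le0.001$. We may therefore
take $\alpha=1/16$. The theorem follows because
$\wass_2(\nu_n,\pi)\le x_n$ and $1.9\cdot1.1\le2.1$. \qed

\subsection{Proofs of the three lemmas}\label{sec:lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:quad}]
Let $\sigma_r^2$ be the $r$-th summand of $[\phi]^2$. Given $\cF$, the
vectors $Y_r=\int_{I_r}(\phi_{\tau_r}-\phi_s)\,\rmd s$ are independent and
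centered. A variance is half the mean squared distance between two
independent copies, so $\|Y_r\|^2=\sigma_r^2$. This proves the first claim.

Now let $T$ be either $\tau_r$ or a fixed point of $I_r$. Then
$G_T=\sum_{j<r}Y_j+Y'$, where
$Y'=\int_{(r-1)\delta}^T(\phi_{\tau_r}-\phi_s)\,\rmd s$. Given $\cF$, the
vector $Y'$ depends on $\tau_r$ only, so it is orthogonal to $Y_j$ for
$j<r$. By the Cauchy--Schwarz inequality,
\[
\|Y'\|^2\le\delta\,\E\int_{(r-1)\delta}^T|\phi_{\tau_r}-\phi_s|^2\,\rmd s .
\]
The right side equals $\sigma_r^2$ if $T=\tau_r$, and is at most
$2\sigma_r^2$ if $T$ is fixed.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:picard}]
Put $e_{q,r}=\|\vartheta^{(q,r)}-L'_{\tau_r}\|$,
$S_{q,r}=M\delta\sum_{j\le r}e_{q,j}$ and $\lambda=1/(1-M\delta)$. Subtract
the first identity of \eqref{eq:volterra}, at $t=\tau_r$, from
\eqref{eq:picard}, and insert $g_{\tau_j}$ on each cell $I_j$. As
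$\nabla f$ is $M$-Lipschitz, we get $e_{q,r}\le\bar aS_{q-1,r}+\omega$. We
claim that
\[
S_{q,r}\le(\bar aMh)^qS_{0,R}+\omega(\lambda^r-1),\qquad r=1,\dots,R .
\]
This is clear for $q=0$. If it holds for $q-1$, then
$e_{q,j}\le\bar a(\bar aMh)^{q-1}S_{0,R}+\omega\lambda^j$. Summing over
$j\le r$ and using $M\delta\lambda^j=\lambda^j-\lambda^{j-1}$ proves it
for $q$.

Take $q=Q-1$ and $r=R$. Since $\vartheta^{(0,r)}=L'_0$, the Cauchy--Schwarz
inequality gives $S_{0,R}\le Mh\langle L'\rangle$. By convexity,
$2.9^{-u}\le1-u$ on $[0,0.1]$ and $2.9^u\le1+1.9u$ on $[0,1]$. Hence
$\lambda^R\le2.9^{Mh}\le1+1.9Mh$, and the inequality follows. The last
assertion holds because the operator norm of $K_t$ is $1$ in the vanilla
case and at most $\sqrt2$ in the kinetic case.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:abs}]
Put $\mu=mh$, $\rho=e^{-(1-4\alpha)\mu}$ and
$A=\|\Delta_h\|^2+2s_1^2d^2+2s_0^2hp$. By the Cauchy--Schwarz inequality,
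$\sqrt A+b_1\sqrt\mu\,d\le\{(1+b_1\mu)(A+b_1d^2)\}^{1/2}$. Thus
\eqref{eq:step} gives
\[
x_{k+1}\le\Big\{(1+\alpha\mu)\Big(\|\Delta_h\|^2+\alpha d^2
+2s_0^2\mu\frac pm\Big)\Big\}^{1/2}+b_0\mu\sqrt{\frac pm}.
\]
The definition of $d$ now removes it from the recursion. Using
$e^{2\mu}-1\le7\mu$ on $[0,1]$, we have
\[
\|\Delta_h\|^2+\alpha d^2=(1-\alpha)\|\Delta_h\|^2+\alpha x_k^2
\le e^{-2\mu}(1+7\alpha\mu)x_k^2\le\frac{\rho^2x_k^2}{1+\alpha\mu}.
\]
Since $\rho\le e^{-3\mu/4}$, concavity gives
$1-\rho\ge(1-e^{-3/4})\mu\ge\mu/1.9$ and
$1-\rho^2\ge(1-e^{-3/2})\mu\ge3\mu/4$. Moreover,
$2(1+\alpha\mu)\le\frac34(1.9)^2$. With $c=1.9s_0\sqrt{p/m}$ and
$c'=1.9b_0\sqrt{p/m}$, we arrive at
\[
x_{k+1}\le\big\{\rho^2x_k^2+(1-\rho^2)c^2\big\}^{1/2}+(1-\rho)c' .
\]
As a function of $x_k\ge0$, the square root is increasing and
$\rho$-Lipschitz, and it equals $c$ at $x_k=c$. Therefore
$(x_{k+1}-c)_+\le\rho(x_k-c)_++(1-\rho)c'$, and so
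$x_n\le\rho^nx_0+c+c'$.
\end{proof}

\section{Proof of the error bound for parallelized RKLMC}\label{app:B}

\textbf{Proof overview.} We keep the notation of Section~\ref{sec:step},
now with $\bar h=\gamma h$. The position path is differentiable, so
\eqref{eq:ac} reduces the local error to the norms of $V'$ and $g$. The
computation that proves the contraction also bounds these two norms.

\begin{proof}[Proof of Theorem~\ref{thm:2}]
Condition \eqref{eq:cond2} gives $\bar h\le1$ and $\bar h/\sqrt R\le0.1$,
hence $Mh\le1$ and $M\delta\le0.1$. Integration by parts under $\pi$ gives
\begin{equation}\label{eq:ibp}
\begin{gathered}
\|\nabla f(L_0)\|^2=\E\big[\operatorname{tr}\nabla^2f(L_0)\big]\le Mp,\\
m\|L_0-\theta^*\|^2\le\E\big[(L_0-\theta^*)^\top\nabla f(L_0)\big]=p .
\end{gathered}
\end{equation}

\emph{Dissipation.} Write $\Delta_t=(y,w)$ and $H=H_t$, so that
$L'_t-L_{kh+t}=y-w$ and $V'_t-V_{kh+t}=\gamma w$. By \eqref{eq:KLD} and
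\eqref{eq:H}, $\dot y=-H(y-w)$ and $\dot w=-\gamma w-H(y-w)$. Since
$\gamma\ge4M$,
\begin{equation}\label{eq:diss2}
-\frac{\rmd}{\rmd t}|\Delta_t|^2=2y^\top Hy-2w^\top Hw+2\gamma|w|^2
\ge2\big(y^\top Hy+w^\top Hw\big)+\gamma|w|^2 .
\end{equation}
The right side is at least $2m|\Delta_t|^2$, so
$\|\Delta_h\|\le e^{-mh}x_k$. It is also at least
\[
(y-w)^\top H(y-w)+\gamma|w|^2
\ge\frac1M\big|g_t-\nabla f(L_{kh+t})\big|^2
+\frac1\gamma\big|V'_t-V_{kh+t}\big|^2 .
\]
The expected integral of this expression over $[0,h]$ is thus at most
$d^2$. By stationarity, $\|\nabla f(L_t)\|^2\le Mp$ and
$\|V_t\|^2=\gamma p$. The triangle inequality now gives
\begin{equation}\label{eq:gV}
\|g\|_h\le\sqrt M\,\Lambda,\qquad\|V'\|_h\le\sqrt\gamma\,\Lambda,
\qquad\text{where }\Lambda=\sqrt{hp}+d .
\end{equation}

\emph{Quadrature error.} The path $g$ is absolutely continuous, with
$|\dot g_t|\le M|V'_t|$. The derivative of $K_tg_t$ therefore has norm at
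most $\gamma|g_t|+\sqrt2M|V'_t|$. By Lemma~\ref{lem:quad}, \eqref{eq:ac},
\eqref{eq:gV} and $M\le\gamma/5$,
\[
\|N\|=[Kg]\le\sqrt{\delta^3/6}\,\big(\gamma\sqrt M+M\sqrt{2\gamma}\big)
\Lambda\le0.3\,(\bar h/R)^{3/2}\Lambda .
\]

\emph{Picard error.} Let $G$ be the process of Lemma~\ref{lem:quad} for
$\phi=g$. Since $a(0)=0$, $G_0=0$ and $0\le\dot a\le\gamma$, a pathwise
integration by parts gives
\[
\bigg|\int_0^{\tau_r}a(\tau_r-s)\dot G_s\,\rmd s\bigg|
=\bigg|\int_0^{\tau_r}\dot a(\tau_r-s)G_s\,\rmd s\bigg|
\le\gamma\int_0^h|G_s|\,\rmd s .
\]
Using Lemma~\ref{lem:quad}, \eqref{eq:ac} and \eqref{eq:gV} again, we find
\[
\omega\le\sqrt2\,\bar h\,[g]\le\bar hM\sqrt{\gamma\delta^3/3}\;\Lambda
\le\frac{\bar h^{5/2}}{5\sqrt3\,R^{3/2}}\,\Lambda,\qquad
\langle L'\rangle\le\sqrt{\bar h/2}\;\Lambda .
\]
Apply Lemma~\ref{lem:picard} with $\bar a=\bar h$, so that
$\bar aMh\le\bar h^2$. As $1.9\sqrt2/(5\sqrt3)\le1/2$,
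\[
\|P\|\le\frac{Mh}{\sqrt{\bar h}}
\Big(\bar h^{2Q-1}+\frac{\bar h^3}{2R^{3/2}}\Big)\Lambda
\le\sqrt{mh}\;\frac\beta2\,\Lambda .
\]
The last step uses $Mh/\sqrt{\bar h}\le\sqrt{mh}\sqrt{\kappa/5}$ and
$(u+u'/2)^2\le\frac54(u^2+u'^2)$.

\emph{Conclusion.} The local bounds required in Lemma~\ref{lem:abs} hold
with $s_0=s_1=0.3(\bar h/R)^{3/2}$ and $b_0=b_1=\beta/2$. Since
$2s_1^2=0.18(\bar h/R)^3\le\beta/2$, we may take $\alpha=\beta$. The
position error is the difference of the two components of $z_n-Z_{nh}$, so
$\wass_2(\nu_n,\pi)\le\sqrt2\,x_n$. As $1.9\sqrt2\le2.7$, this proves
\eqref{eq:main2a}.

To deduce \eqref{eq:main2b}, put $t=mnh$ and apply the inequality
$u^{8\beta}\le1+u$ to $u=\beta e^{t/2}$. Since
$\sqrt2\,\beta^{-8\beta}\le\sqrt2\cdot10^{0.024}\le1.5$ for
$0<\beta\le10^{-3}$, we get
\[
\sqrt2\,e^{-(1-4\beta)t}\,\wass_2(\nu_0,\pi)
\le1.5\,e^{-t}\,\wass_2(\nu_0,\pi)
+1.5\,\beta e^{-t/2}\,\wass_2(\nu_0,\pi).
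\]
In the last term, use strong convexity and \eqref{eq:ibp} in the form
\[
\wass_2(\nu_0,\pi)\le\|\vartheta_0-\theta^*\|+\|L_0-\theta^*\|
\le\Big(\frac2m\,\E[f(\vartheta_0)-f(\theta^*)]\Big)^{1/2}+\sqrt{\frac pm}.
\]
Since $1.5\sqrt2\,\beta\le0.003$ and $1.35+1.5=2.85$, inequality
\eqref{eq:main2b} follows.
\end{proof}

\end{document}
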